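\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}

\title{Regularity of harmonic maps with respect to Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weakly harmonic maps from a metric measure space into an arbitrary compact submanifold of Euclidean space. The energy is a regular Dirichlet form, which may have both a diffusion part and a jump part. Under standard assumptions on the heat kernel, we prove that such a map is H\"older continuous near a point if and only if its scaled energy stays below a fixed threshold on all small balls near that point. In the critical dimension, every weakly harmonic map is therefore H\"older continuous. This extends the theorems of H\'elein and Bethuel to measurable coefficients, measurable jump kernels and fractals. The proof uses no moving frame. A test vector is carried along a dyadic skeleton of the Markov process by successive projections, and the error is cubic in the increments of the map. We also show that, in the presence of jumps, small energy cannot be replaced by small oscillation: every smooth closed curve of non-constant curvature is the target of a discontinuous harmonic map of vanishing mean oscillation.
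\end{abstract}

\noindent\textbf{MSC2020 Subject Classifications: 58E20, 60J46, 58J65, 35B65}

\section{Introduction and main results}

Let $M$ be a compact $C^2$ submanifold of $\R^N$ without boundary. A map $u$ of finite Dirichlet energy from a domain of $\R^n$ into $M$ is weakly harmonic when $\Delta u$ is orthogonal to $T_uM$ in the weak sense. For $n=2$, H\'elein \cite{Hel} proved that all such maps are continuous. For $n\geq3$ they can be discontinuous everywhere \cite{Riv}. They are continuous, however, in any region where $r^{2-n}\int_{B(x,r)}|\nabla u|^2$ is small for all balls. This is the core of the partial regularity theorem of Evans \cite{Ev} for spheres and of Bethuel \cite{Bet} for general targets; see also \cite{RS}. The proofs for general targets choose a Coulomb gauge and then use compensated compactness. Both steps rely on the differential structure of the domain.

The equation makes sense for any Dirichlet form, and it says that $u$ sends the associated Markov process to a martingale on $M$. This was shown by Picard \cite{Pic01} for diffusions, and by Okazaki \cite{Oka24} for processes with jumps, using the martingales of \cite{Pic91}. Recently Okazaki \cite{Oka26} constructed stochastic Jacobi fields along these martingales. He also introduced a parallel transport which, at each jump, projects a vector onto the new tangent space. In that work the regularity of the map is a hypothesis.

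For general Markov processes, regularity has been obtained under convexity assumptions on the target \cite{Ken,Jost}. Without convexity, the available results concern particular operators. Half-harmonic maps into arbitrary targets are treated in \cite{DR,MaS,MS}. Sphere-valued maps are treated in \cite{MPS} for the fractional Laplacian and in \cite{KNS} for more general non-local energies. Wang \cite{Wang} considers Carnot groups. For elliptic operators with bounded measurable coefficients, Ishizuka and Wang \cite{IW} prove H\'elein's theorem, and they prove Bethuel's theorem when the coefficients lie in VMO.

In this article we prove both theorems for a general Dirichlet form and an arbitrary compact target. We assume only the linear estimates that come with the H\"older theory of the heat equation.

We first describe the setting, referring to \cite{FOT,CF} for Dirichlet forms. Let $(E,d)$ be a metric space whose balls are relatively compact, and let $m$ be a Radon measure with full support. Put $V(x,r)=m(B(x,r))$. Let $(\cE,\cF)$ be a conservative regular Dirichlet form on $L^2(E;m)$ with Hunt process $Z$. We suppose that its semigroup $P_t$ has a symmetric kernel $p_t(x,y)$. The Beurling--Deny formula reads
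\begin{equation}\label{BD}
\cE(f,g)=\cE^c(f,g)+\frac12\iint(f(x)-f(y))\cdot(g(x)-g(y))\,J(dx,dy).
\end{equation}
Let $\Gamma^c(f)$ be the energy measure of the strongly local part $\cE^c$. The full energy measure, whose total mass is $\cE(f):=\cE(f,f)$, is
\[
\Gamma(f)(dx)=\Gamma^c(f)(dx)+\frac12\int_{y\in E}|f(x)-f(y)|^2J(dx,dy).
\]
Throughout, we assume that there are $A\geq1$ and $\alpha,\beta>0$ such that the following hold for all $x,y\in E$ and $r,t>0$.
\begin{description}
\item[(H1)] $V(x,2r)\leq A\,V(x,r)$.
\item[(H2)] $p_t(x,y)\leq At\,\rho^{-\beta}\,V(x,\rho)^{-1}$, where $\rho=t^{1/\beta}+d(x,y)$.
\item[(H3)] $|P_tf(x)-P_tf(y)|\leq A\,(d(x,y)/t^{1/\beta})^{\alpha}\|f\|_\infty$ for bounded $f$.
\item[(H4)] $\int_{B(x,r)}|f-f_{B(x,r)}|^2dm\leq Ar^\beta\,\Gamma(f)(B(x,Ar))$ for $f\in\cF$.
\end{description}
Here $f_B$ is the mean of $f$ over $B$. Section \ref{ex} lists diffusions, jump processes and mixtures of the two which satisfy these conditions.

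For $a\in M$, let $\Pi_a$ be the orthogonal projection onto $T_aM$, and let $\Pi_a^\perp=I-\Pi_a$. We fix $\Lambda\geq1$ such that
\begin{equation}\label{Lam}
|a|\leq\Lambda,\qquad\|\Pi_a-\Pi_b\|\leq\Lambda|a-b|,\qquad|\Pi_a^\perp(b-a)|\leq\Lambda|a-b|^2\qquad(a,b\in M).
\end{equation}
For an open set $D\subset E$, let $\cF^D_{loc}(M)$ consist of the Borel maps $u\colon E\to M$ which agree with an element of $\cF^N$ on each open set with compact closure in $D$. For such $u$, the measure $\Gamma(u)$ is locally finite on $D$, and \eqref{BD} defines $\cE(u,\psi)$ for bounded $\psi\in\cF^N$ with compact support in $D$.

\begin{dfn}
A map $u\in\cF^D_{loc}(M)$ is $\cE$-harmonic on $D$ if $\cE(u,\psi)=0$ for every bounded $\psi\in\cF^N$ with compact support in $D$ such that $\psi\in T_uM$ a.e.
\end{dfn}

This is the notion used in \cite{Oka24,Oka26}; see \cite[Proposition 3.4]{Oka26} for the class of test functions. No minimality or stationarity is required. We define the scaled energy by
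\[
\Theta_u(x,r)=\frac{r^\beta}{V(x,r)}\,\Gamma(u)(B(x,r)).
\]
Statements about continuity refer to a suitable version of $u$. The main result is the following.

\begin{thm}\label{main}
There are $\ep_0,\gamma,C>0$, depending only on $A,\alpha,\beta,\Lambda$, such that the following hold for every $\cE$-harmonic map $u$ on $D$.
\begin{enumerate}
\item[(1)] Suppose that $B(o,R_0)\subset D$ and that $\Theta_u(x,r)\leq\ep_0$ whenever $d(o,x)+r\leq R_0$. Then
\[
|u(x)-u(y)|\leq C\,(d(x,y)/R_0)^\gamma\qquad\text{for }x,y\in B(o,R_0/2).
\]
\item[(2)] Conversely, if $u$ is continuous at $o\in D$, then $\Theta_u(x,r)\to0$ as $x\to o$ and $r\to0$.
\end{enumerate}
\end{thm}

The constants do not depend on $N$ or on the dimension of $M$. Letting $R_0\to\infty$ shows that an $\cE$-harmonic map on $E$ with $\Theta_u\leq\ep_0$ everywhere is constant. In the critical dimension the hypothesis of (1) holds automatically on small balls.

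\begin{thm}\label{critical}
Suppose that $V(x,r)\geq cr^\beta$ for some $c>0$, all $x\in E$ and all $r\leq1$. Then every $\cE$-harmonic map on $D$ is locally H\"older continuous in $D$.
\end{thm}

Above the critical dimension an additional hypothesis is needed, by \cite{Riv}. We use the quasi-monotonicity condition of \cite{IW}. We do not claim that it follows from a variational property for general forms.

\begin{cor}\label{partial}
Let $u$ be $\cE$-harmonic on $D$. Suppose that, for some $L\geq 1$, we have $\Theta_u(x,r)\leq L\,\Theta_u(x,\rho)$ whenever $r\leq\rho$ and $B(x,2\rho)\subset D$. Then $u$ is locally H\"older continuous outside a relatively closed set $\Sigma\subset D$ of zero capacity. For compact $S\subset\Sigma$, the $\rho$-neighborhood $S_\rho$ of $S$ satisfies $m(S_\rho)=o(\rho^\beta)$.
\end{cor}

For the Laplacian and homogeneous targets, small mean oscillation already implies regularity \cite{AS}. One may ask whether the energy in Theorem \ref{main} can always be replaced by the oscillation. When the process jumps, it cannot, even for maps into an ellipse.

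\begin{thm}\label{vmo}
Let $M$ be a smooth closed embedded curve whose curvature is not constant. Let $E$ be the middle-thirds Cantor set with its natural measure, let $\delta=\log2/\log3$, and let $0<\beta<\delta$. Then there are a symmetric kernel $J(x,y)\asymp|x-y|^{-\delta-\beta}$, an open set $D\subset E$ and a map $u\colon E\to M$ with the following properties.
\begin{enumerate}
\item[(1)] The pure jump form $\cE$ with kernel $J$ satisfies (H1)--(H4), and $u\in\cF^N$ is $\cE$-harmonic on $D$.
\item[(2)] $\sup_{x\in E}\fint_{B(x,r)}|u-u_{B(x,r)}|\,dm\to0$ as $r\to0$.
\item[(3)] For some $o\in D$, the essential range of $u$ on every neighborhood of $o$ is all of $M$.
\end{enumerate}
\end{thm}

By Theorem \ref{critical}, no such example exists for $\beta\geq\delta$. We do not know whether one exists for the fractional Laplacian on $\R^n$.

The proof of Theorem \ref{main} rests on the identity $P_{2t}-I=(I+P_t)(P_t-I)$. It moves a tangent test vector from time scale $2t$ to time scale $t$. After each such step we project the vector back onto the tangent space, as in the jump rule of \cite{Oka26}. The discarded normal part is linear in the increments of $u(Z)$. It is paired with the normal part of $P_tu-u$, which is quadratic. The error is thus cubic, and its sum over all scales is bounded by the product of the oscillation and the energy.

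Several ingredients have precedents. Building a gauge one dyadic scale at a time goes back to Tao's work on wave maps \cite{Tao}, and the telescoping resembles the sewing lemma \cite{Gub}. We iterate the mean oscillation, and not the energy, as in \cite{CWY}. Lemma \ref{GN} is a semigroup version of the Gagliardo--Nirenberg inequality with BMO, and Lemma \ref{cut} adapts the cut-off functions of \cite{AB}.

Section \ref{cubic} contains the linear estimates. Theorems \ref{main} and \ref{critical} and Corollary \ref{partial} are proved in Section \ref{proof}. Examples are given in Section \ref{ex}, and Theorem \ref{vmo} is proved in Section \ref{counter}.

We write $\cF_b$ for the bounded elements of $\cF$, scalar or $\R^N$-valued. Functions integrated against an energy measure are taken in their quasi-continuous versions. In Sections \ref{cubic} and \ref{proof}, $C$ denotes constants depending only on $A,\alpha,\beta,\Lambda$, unless stated otherwise.

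\section{Cubic estimates for increments along the Markov process}\label{cubic}

Decreasing $\alpha$ and enlarging $A$, we may assume that $\alpha<\min\{1,\beta/2\}$. We put $\gamma=\alpha/4$ and $\nu=\log_2A$, so that $V(x,\lambda r)\leq A\lambda^\nu V(x,r)$ for $\lambda\geq1$. We shall use the weights
\[
K_{x,r}(y)=\frac{r^\beta}{(r+d(x,y))^\beta\,V(x,r+d(x,y))}.
\]
By (H1), if $j\geq0$ is the least integer with $d(x,y)<2^jr$, then
\begin{equation}\label{K}
K_{x,r}(y)\leq C\,2^{-j\beta}\,V(x,2^jr)^{-1}.
\end{equation}
In particular $\int K_{x,r}\,dm\leq C$. Also $K_{y,r}\leq CK_{x,r}$ when $d(x,y)<r$. Condition (H2) says that $p_t(y,\cdot)\leq AK_{y,t^{1/\beta}}$. On the set $\{d(y,z)\geq r\}$ it gives
\begin{equation}\label{tail}
p_t(y,z)\leq Ctr^{-\beta}K_{y,r}(z),\qquad J(dy,dz)\leq Cr^{-\beta}K_{y,r}(z)\,m(dy)m(dz).
\end{equation}
The second bound follows from the first, because $\iint f(y)g(z)\,J(dy,dz)=\lim_{t\to0}t^{-1}\langle f,P_tg\rangle$ for continuous $f,g\in\cF$ with disjoint compact supports.

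The mean square increment of $f(Z)$ over a time $t$ is
\[
c_t(f)(y)^2=\int p_t(y,z)\,|f(z)-f(y)|^2\,m(dz).
\]
For fixed $t$ and $y$, $c_t(\cdot)(y)$ is a seminorm. The approximating forms
\[
\cE_t(f)=\frac1{2t}\|c_t(f)\|_2^2=\frac1t\langle f,f-P_tf\rangle
\]
increase to $\cE(f)$ as $t\downarrow0$. For scalar $f,g\in\cF_b$, and hence also for vector-valued $f$ by summation,
\begin{equation}\label{lim}
\lim_{t\to0}\frac1{2t}\int g\,c_t(f)^2\,dm=\cE(f,fg)-\frac12\cE(f^2,g)=\int g\,d\Gamma(f).
\end{equation}

For a bounded function $F$ we measure oscillation by
\[
W(x,r)=\sup_{y\in B(x,r),\ \rho\leq r}\ \fint_{B(y,\rho)}|F-F_{B(y,\rho)}|\,dm,\qquad W^*(x,r)=\sup_{\rho\geq r}\,(r/\rho)^\gamma\,W(x,\rho).
\]
Thus $W^*(x,\lambda r)\leq\lambda^\gamma W^*(x,r)$ for $\lambda\geq1$. We write $\|F\|_*=\sup W$ for the BMO seminorm.

Let $a=F_{B(x,r)}$ and $w=W^*(x,r)$. Comparing the means over successive balls $B(x,2^ir)$ gives $\fint_{B(x,2^jr)}|F-a|\leq C2^{j\gamma}w$. The John--Nirenberg inequality for doubling measures \cite[Chapter 3]{BjBj}, applied to the scalar function $|F-a|$, gives the same bound for the cubic mean. Since $3\gamma<\beta$, \eqref{K} yields
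\begin{equation}\label{JN}
\int K_{x,r}\,|F-a|^q\,dm\leq Cw^q\qquad(q=1,2,3).
\end{equation}

\begin{lem}\label{GN}
Let $f\in\cF_b$, $T>0$ and $t_k=2^{-k}T$. Then
\[
\sum_{k\in\mathbb Z}\frac1{t_k}\int c_{t_k}(f)^3\,dm\leq C\,\|f\|_*\,\cE(f).
\]
\end{lem}

\begin{proof}
Put $g_j=P_{t_j}f-P_{3t_j}f$, $f_j=P_{t_j}g_j$ and $e_j=t_j^{-1}\|g_j\|_2^2$. By \eqref{JN} we have $|P_tf(y)-f_{B(y,t^{1/\beta})}|\leq C\|f\|_*$, so $\|g_j\|_\infty\leq C\|f\|_*$. The spectral theorem gives
\[
\sum_je_j\leq C\cE(f),\qquad\cE(f_j)\leq e_j,\qquad\|f_j\|_2^2\leq t_je_j.
\]
Since $2\alpha<\beta$, (H2) and (H3) imply that, for bounded $g$,
\begin{equation}\label{hol}
\|c_t(P_Sg)\|_\infty\leq C\min\{1,(t/S)^{\alpha/\beta}\}\,\|g\|_\infty.
\end{equation}
Therefore
\[
\|c_{t_k}(f_j)\|_\infty\leq C\|f\|_*\min\{1,2^{(j-k)\alpha/\beta}\},\qquad t_k^{-1}\|c_{t_k}(f_j)\|_2^2\leq2e_j\min\{1,2^{k-j}\}.
\]
Multiplying the two bounds, we obtain
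\[
t_k^{-1}\|c_{t_k}(f_j)\|_3^3\leq C\|f\|_*\,e_j\,2^{-|k-j|\alpha/\beta}.
\]
Next, $\sum_{|j|\leq n}f_j=P_{2t_n}f-P_{4t_{-n}}f$. As $n\to\infty$, $c_t(f-P_{2t_n}f)\to0$ in $L^2$, and $c_t(P_{4t_{-n}}f)\to0$ uniformly by \eqref{hol}. Hence $c_t(f)\leq\sum_jc_t(f_j)$ a.e., and
\[
t_k^{-1/3}\|c_{t_k}(f)\|_3\leq C\|f\|_*^{1/3}\sum_j2^{-|k-j|\alpha/(3\beta)}e_j^{1/3}.
\]
Young's convolution inequality in $\ell^3(\mathbb Z)$ completes the proof.
\end{proof}

To localize, we use the following identity for a scalar $\zeta$ and a vector-valued $g$. Subscripts denote evaluation, and $\delta g=g_y-g_z$.
\begin{equation}\label{alg}
|\delta(\zeta g)|^2=\delta\zeta\,\delta(\zeta|g|^2)+\zeta_y\zeta_z|\delta g|^2=\delta g\cdot\delta(\zeta^2g)+(\delta\zeta)^2\,g_y\cdot g_z.
\end{equation}

\begin{lem}\label{cut}
For every ball $B(x,r)$ there is $\chi\in\cF$ with $0\leq\chi\leq1$, equal to $1$ on $B(x,2r)$ and supported in $B(x,5r)$, such that $|\chi(y)-\chi(z)|\leq C(d(y,z)/r)^\alpha$ and
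\[
\cE(\chi(F-a))\leq C\,\Gamma(F)(B(x,5r))+Cr^{-\beta}\int_{B(x,5r)}|F-a|^2dm
\]
for all $F\in\cF_b$ and all constants $a$. In particular $\cE(\chi)\leq Cr^{-\beta}V(x,r)$.
\end{lem}

\begin{proof}
By \eqref{tail} we can choose $T=r^\beta/C$ so that $\int_{d(y,z)\geq r}p_s(y,z)\,m(dz)\leq1/4$ for $s\leq T$. Set
\[
\varphi=\frac1T\int_0^TP_s\one_{B(x,3r)}\,ds,\qquad\zeta=(\varphi-1/4)_+,\qquad\chi=\min\{2\zeta,1\}.
\]
These functions belong to $\cF$, and (H3) gives the H\"older bound. We have $\varphi\geq3/4$ on $B(x,2r)$ and $\varphi\leq1/4$ outside $B(x,4r)$.

Since $|P_t\varphi-\varphi|\leq t/T$ and $\zeta\geq\varphi-1/4$, we have $\zeta-P_t\zeta\leq t/T$ on $\{\zeta>0\}$. With $g=F-a$, the first identity in \eqref{alg} gives
\[
\cE_t(\zeta g)\leq\frac1T\int\zeta|g|^2dm+\frac1{2t}\int\zeta^2c_t(F)^2dm.
\]
Moreover,
\[
|\delta(\chi g)|\leq2\zeta_y|\delta g|+2|g_z||\delta\zeta|\leq2|\delta(\zeta g)|+4\zeta_y|\delta g|.
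\]
So $\cE_t(\chi g)$ obeys the same bound up to a constant factor. Let $t\to0$ and use \eqref{lim}.
\end{proof}

We call $\chi$ the cut-off function of $B(x,r)$.

\begin{lem}\label{localGN}
Let $F\in\cF_b$, $w=W^*(x,r)$, $0<T\leq r^\beta$ and $t_k=2^{-k}T$. Then
\[
\sum_{k\geq0}\frac1{t_k}\fint_{B(x,r)}c_{t_k}(F)^3\,dm\leq Cr^{-\beta}\,w\,\big(\Theta_F(x,5r)+w^2\big).
\]
\end{lem}

\begin{proof}
Let $a=F_{B(x,r)}$ and let $\chi$ be the cut-off function of $B(x,r)$. Write $F-a=f+g$ with $f=\chi(F-a)$. By Lemma \ref{cut} and \eqref{JN},
\[
\cE(f)\leq Cr^{-\beta}V(x,r)\,(\Theta_F(x,5r)+w^2).
\]
We claim that $\|f\|_*\leq Cw$. Let $B'=B(y,\rho)$ meet $B(x,5r)$. If $\rho\geq r$, then $\fint_{B'}|f|\leq Cw$ by (H1) and \eqref{JN}. If $\rho<r$, a chain of balls centered at $y$ gives $|F_{B'}-a|\leq C(1+\log(r/\rho))w$. The identity
\[
f-\chi(y)(F_{B'}-a)=\chi\,(F-F_{B'})+(\chi-\chi(y))(F_{B'}-a)
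\]
and the H\"older bound for $\chi$ then prove the claim. Lemma \ref{GN} now gives the required bound for $f$.

For $y\in B(x,r)$, the function $g$ vanishes on $B(y,r)$. Hence $c_t(g)(y)^2\leq Ctr^{-\beta}w^2$ by \eqref{tail} and \eqref{JN}. It follows that $\sum_{k\geq0}t_k^{-1}c_{t_k}(g)(y)^3\leq Cr^{-\beta}w^3$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $u$ be $\cE$-harmonic on $D$, and let $B(o,12R)\subset D$. Choose $u_1\in\cF^N$ with $|u_1|\leq\Lambda$ and $u_1=u$ on $B(o,10R)$. Let $\chi_0$ be the cut-off function of $B(o,R)$, and put
\[
F=\chi_0u=\chi_0u_1\in\cF_b,\qquad D_t=P_tF-F,\qquad c_t=c_t(F).
\]
From now on $W$ and $W^*$ refer to $F$. We have $|F|\leq\Lambda$, and $F=u$ on $B(o,2R)$. By \eqref{tail},
\begin{equation}\label{compare}
|\Gamma(F)-\Gamma(u)|\leq CR^{-\beta}m\quad\text{on }B(o,R),
\end{equation}
and the same bound holds for $|\Gamma(u_1)-\Gamma(u)|$ on $B(o,5R)$. The last inequality in \eqref{Lam}, together with \eqref{tail}, gives
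\begin{equation}\label{normal}
|\Pi_u^\perp D_t|\leq\Lambda c_t^2+CtR^{-\beta}\quad\text{on }B(o,R).
\end{equation}
The equation enters the proof only through the next lemma.

\begin{lem}\label{EL}
If $\xi\in\cF_b$ is supported in $B(o,R)$, then
\[
|\cE(F,\xi)|\leq2\Lambda\int|\Pi_F^\perp\xi|\,d\Gamma(F)+CR^{-\beta}\|\xi\|_1.
\]
\end{lem}

\begin{proof}
The map $a\mapsto\Pi_a$ has a bounded Lipschitz extension to $\R^N$. Hence $\xi_1=\Pi_F\xi$ and $\xi_2=\Pi_F^\perp\xi$ lie in $\cF_b$. Since $\cE(u,\xi_1)=0$ and $F-u$ vanishes on $B(o,2R)$,
\[
|\cE(F,\xi_1)|=\Big|\iint\xi_1(y)\cdot(F-u)(z)\,J(dy,dz)\Big|\leq CR^{-\beta}\|\xi\|_1.
\]
For the normal part, write $\cE(F,\xi_2)=-\lim_{t\to0}t^{-1}\int\xi_2\cdot D_t\,dm$. Then apply \eqref{normal}, and \eqref{lim} with $g=|\xi_2|$.
\end{proof}

A Borel map $\cV\colon E\to\R^N$ is called a tangent field if $\cV(y)\in T_{u(y)}M$ for all $y$. No finiteness of energy is required.

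\begin{lem}\label{initial}
Let $t_k\downarrow0$. Let $\cV_k$ be uniformly bounded tangent fields which vanish outside $B(o,R/10)$ and satisfy $\|\cV_k\|_1\leq1$. Then
\[
\liminf_{k\to\infty}\ \frac1{t_k}\Big|\int\cV_k\cdot D_{t_k}\,dm\Big|\leq CR^{-\beta}.
\]
\end{lem}

\begin{proof}
Write $t=t_k$, $\cV=\cV_k$ and $S_t=t^{-1}\int_0^tP_s\,ds$. The function $\psi=S_t\cV$ is bounded and continuous, and $\|\psi\|_1\leq1$. It lies in the domain of the generator, which maps it to $(P_t\cV-\cV)/t$. Thus
\[
t^{-1}\int\cV\cdot D_t\,dm=-\cE(F,\psi).
\]
Let $\chi$ be the cut-off function of $B(o,R/5)$, and let $\eta=1-\chi$. We treat $\eta\psi$ and $\chi\psi$ separately. The symbol $O(t)$ may depend on $R$ and on $\sup_k\|\cV_k\|_\infty$.

The set $\{\eta\neq0\}$ is at distance at least $3R/10$ from $B(o,R/10)$. So \eqref{tail} gives $\sup_{\{\eta\neq0\}}|\psi|=O(t)$ and $\int_{\{\eta\neq0\}}P_t|\cV|\,dm=O(t)$. By the second identity in \eqref{alg},
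\[
\cE(\eta\psi)\leq\cE(\psi,\eta^2\psi)+\|\psi\|_\infty\sup_{\{\eta\neq0\}}|\psi|\ \cE(\chi)=-\frac1t\int\eta^2\psi\cdot P_t\cV\,dm+O(t)=O(t).
\]
Hence $\cE(F,\eta\psi)\to0$.

Let $\tilde F$ be a quasi-continuous version of $F$. For q.e.\ $y\in B(o,R)$ we have $\tilde F(y)\in M$. Since $\cV$ is tangent, \eqref{Lam} and the Cauchy--Schwarz inequality give
\[
|\Pi^\perp_{\tilde F(y)}\psi(y)|^2\leq\Lambda^2\|\cV\|_\infty^2\Big(S_t|F|^2(y)-2\tilde F(y)\cdot S_tF(y)+|\tilde F(y)|^2\Big).
\]
As $t\to0$, $S_tF\to F$ and $S_t|F|^2\to|F|^2$ in the norm of $\cF$. Along a subsequence, the right-hand side therefore tends to $0$ q.e. The finite measure $\Gamma(F)$ charges no set of zero capacity. Lemma \ref{EL} and dominated convergence now give $\liminf|\cE(F,\chi\psi)|\leq CR^{-\beta}$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{transport}
Suppose that $\Theta_u(y,\rho)\leq\ep\leq1$ whenever $d(o,y)+\rho\leq12R$. Let $x\in B(o,R/20)$, $r\leq R/40$, $T=r^\beta$ and $w=W^*(x,r)$. Then
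\[
\fint_{B(x,r)}|P_TF-F|\,dm\leq Cw(\ep+w)+C(r/R)^\beta.
\]
\end{prop}

\begin{proof}
Write $K=K_{x,r}$ and $a=F_{B(x,r)}$, and note that $w\leq2\Lambda$. By Lemma \ref{cut} and \eqref{compare},
\begin{equation}\label{energyF}
\cE(F)\leq CR^{-\beta}V(o,R),\qquad\Theta_F(y,\rho)\leq\ep+C(\rho/R)^\beta\quad\text{if }d(o,y)+\rho\leq R.
\end{equation}
By \eqref{JN} we have $P_T|F-a|^2\leq Cw^2$ on $B(x,r)$, so $\fint_{B(x,r)}c_T^2\leq Cw^2$. By \eqref{normal}, the normal part of $D_T$ satisfies the asserted bound. It remains to bound $\int\cV_0\cdot D_T\,dm$ for an arbitrary tangent field with $|\cV_0|\leq\one_{B(x,r)}/V(x,r)$.

\emph{Step 1: the transport.} Put $t_k=2^{-k}T$ and
\[
U_k=B(x,\rho_k),\qquad\rho_k=\frac R{40}\Big(2-\frac1{k+1}\Big).
\]
These balls increase, contain $B(x,r)$, and lie in $B(x,R/20)\subset B(o,R/10)$. For $k\geq1$ define
\[
\cV_k=\one_{U_k}\,\Pi_u\,\frac{\cV_{k-1}+P_{t_k}\cV_{k-1}}2.
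\]
In probabilistic terms, at the $k$-th step we run $Z$ for a time $t_k$ with probability $1/2$. We then project the vector onto the tangent space at the new value of $u(Z)$.

Projections do not increase length, so
\[
|\cV_k|\leq2^{-k}\sum_{0\leq i<2^k}P_{it_k}|\cV_0|.
\]
For $s\leq T$ we have $P_s|\cV_0|\leq CK$. This is clear on $B(x,2r)$, and it follows from \eqref{tail} elsewhere. Hence
\begin{equation}\label{Vk}
|\cV_k|\leq CK,\qquad\|\cV_k\|_1\leq1.
\end{equation}
Let $I_k=t_k^{-1}\int\cV_k\cdot D_{t_k}\,dm$. We have $D_{2t}=(I+P_t)D_t$, and $P_t$ is symmetric. With $t=t_k$ it follows that
\begin{equation}\label{tele}
I_{k-1}-I_k=\frac1{2t}\int_{U_k}\Pi_u^\perp P_t\cV_{k-1}\cdot\Pi_u^\perp D_t\,dm+\frac1{2t}\int_{E\setminus U_k}P_t\cV_{k-1}\cdot D_t\,dm.
\end{equation}
Call the two terms $X_k$ and $Y_k$. By Lemma \ref{initial},
\begin{equation}\label{sum}
\Big|\int\cV_0\cdot D_T\,dm\Big|=T|I_0|\leq C(r/R)^\beta+T\sum_{k\geq1}|X_k|+T\sum_{k\geq1}|Y_k|.
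\end{equation}

\emph{Step 2: the cubic error.} For $y\in U_k$, \eqref{Lam} and \eqref{Vk} give
\[
|\Pi_{u(y)}^\perp P_t\cV_{k-1}(y)|\leq C\int p_t(y,z)\,|F(z)-F(y)|\,K(z)\,m(dz).
\]
If $d(y,z)<(r+d(x,y))/2$, then $K(z)\leq CK(y)$. Otherwise $p_t(y,z)\leq C(t/T)K(y)$ by (H1) and (H2). Put $G=|F-a|+w$. Using \eqref{JN} we get
\[
|\Pi_u^\perp P_t\cV_{k-1}|\leq CK\,\big(c_t+(t/T)G\big)\quad\text{on }U_k.
\]
Multiply this by \eqref{normal} and apply Young's inequality. The result is
\[
|X_k|\leq\frac C{t_k}\int_{B(x,R/20)}K\,\Big(c_{t_k}^3+(t_k/T)^3G^3+(t_k/R^\beta)^{3/2}\Big)\,dm.
\]
By \eqref{JN}, the last two terms contribute at most $Cw^3+C(r/R)^\beta$ to $T\sum|X_k|$.

For the first term we use \eqref{K}. Only the balls $B(x,2^jr)$ with $2^jr\leq R/10$ occur. On each of them we apply Lemma \ref{localGN}, together with \eqref{energyF} and $W^*(x,2^jr)\leq2^{j\gamma}w$. The contribution to $T\sum|X_k|$ is at most
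\[
C\sum_{j\geq0}2^{-2j\beta}\,2^{j\gamma}w\,\Big(\ep+2^{j\beta}(r/R)^\beta+2^{2j\gamma}w^2\Big)\leq Cw\,\big(\ep+w^2+(r/R)^\beta\big).
\]

\emph{Step 3: the loss outside $U_k$.} The distance from $U_{k-1}$ to $E\setminus U_k$ is at least $g_k=R/(40k(k+1))$. By \eqref{tail} and \eqref{Vk},
\[
|Y_k|\leq Cg_k^{-\beta}\sup_{z\in U_{k-1}}\int K_{z,g_k}|D_{t_k}|\,dm\leq Cg_k^{-\beta}\sup_{z\in U_{k-1}}V(z,g_k)^{-1/2}\,\|D_{t_k}\|_2.
\]
Here $V(o,R)\leq Ck^{2\nu}V(z,g_k)$, and $\|D_t\|_2^2\leq t\,\cE(F)$ by the spectral theorem. So \eqref{energyF} gives
\[
|Y_k|\leq CR^{-\beta}k^{2\beta+\nu}(t_k/R^\beta)^{1/2},
\]
and $T\sum|Y_k|\leq C(r/R)^\beta$. Inserting Steps 2 and 3 into \eqref{sum} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Assume the hypothesis of Proposition \ref{transport}, and let $x,r,T,w,a$ be as there. Let $0<\lambda<1$.

We first estimate the oscillation of $P_TF$. Split $F-a=h_1+h_2$, where $h_1$ is the restriction to the set $\{|F-a|\leq\lambda^{-\alpha/2}w\}$. By (H3), the oscillation of $P_Th_1$ on $B(x,\lambda r)$ is at most $C\lambda^{\alpha/2}w$. By Chebyshev's inequality and \eqref{JN}, $P_T|h_2|\leq C\lambda^{\alpha/2}w$ on $B(x,r)$. Together with Proposition \ref{transport} and (H1), this gives
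\[
\fint_{B(x,\lambda r)}|F-F_{B(x,\lambda r)}|\,dm\leq C\lambda^{\alpha/2}w+C\lambda^{-\nu}\big(w(\ep+w)+(r/R)^\beta\big).
\]
If $y\in B(o,r)$ and $\rho\leq r$, then $W^*(y,\rho)\leq2W^*(o,r)$. We apply the last estimate with $(y,\rho)$ in place of $(x,r)$ and take the supremum. For $r\leq R/40$ we obtain
\begin{equation}\label{step}
W(o,\lambda r)\leq C_1\Big(\lambda^{\alpha/2}+\lambda^{-\nu}\big(\ep+W^*(o,r)\big)\Big)W^*(o,r)+C_1\lambda^{-\nu}(r/R)^\beta.
\end{equation}
By (H4), \eqref{energyF} and $|F|\leq\Lambda$, we have $W(o,\rho)\leq C\ep^{1/2}+C(\rho/R)^\gamma$ for all $\rho>0$. The same bound then holds for $W^*(o,\rho)$.

Since $\gamma<\alpha/2$, we can fix $\lambda$ with $C_1\lambda^{\alpha/2}\leq\lambda^\gamma/4$. We then fix $\ep_0\leq1$ and $\kappa\leq1/40$ so small that, for $\ep=\ep_0$ and $r\leq\kappa R$, \eqref{step} implies
\[
W(o,\lambda r)\leq\tfrac12\lambda^\gamma W^*(o,r)+C(r/R)^\gamma.
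\]
For $\tau>0$ consider the finite number
\[
H_\tau=\sup_{\rho>0}\frac{W(o,\rho)}{(\rho/R)^\gamma+\tau}.
\]
We have $W^*(o,r)\leq H_\tau((r/R)^\gamma+\tau)$. Hence the quotient is at most $H_\tau/2+C$ for $\rho\leq\lambda\kappa R$. It is at most $C$ for larger $\rho$. Thus $H_\tau\leq C$, and letting $\tau\to0$ gives $W(o,\rho)\leq C(\rho/R)^\gamma$.

Under the hypothesis of the theorem, this argument applies with $R=R_0/24$ and with any point of $B(o,R_0/2)$ as center. So the mean oscillation of $u$ on $B(x,\rho)$ is at most $C(\rho/R_0)^\gamma$ for all $x\in B(o,R_0/2)$ and $\rho\leq R_0/12$. For larger $\rho$ the same bound follows from $|u|\leq\Lambda$. Campanato's chaining argument at Lebesgue points gives the H\"older estimate.

(2) Fix $R$ with $B(o,12R)\subset D$, and let $0<\tau\leq1/(8\Lambda)$. Choose $\rho\leq R/2$ such that $g=F-u(o)$ satisfies $|g|\leq\tau$ on $B(o,2\rho)$. Let $x\in B(o,\rho)$ and $r\leq\rho/10$, and let $\chi$ be the cut-off function of $B(x,r)$. We have
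\[
\chi_y^2|\delta g|^2\leq2|\delta(\chi g)|^2+2|g_z|^2(\delta\chi)^2.
\]
By \eqref{alg} and \eqref{lim}, it follows that
\[
\int\chi^2\,d\Gamma(F)\leq2\cE(F,\chi^2g)+4\int|g|^2\,d\Gamma(\chi).
\]
By Lemma \ref{EL}, the first term on the right is at most $\frac12\int\chi^2d\Gamma(F)+CR^{-\beta}V(x,r)$. By Lemma \ref{cut} and \eqref{tail}, the second is at most $C(\tau^2r^{-\beta}+\rho^{-\beta})V(x,r)$. With \eqref{compare} we conclude that $\Theta_u(x,r)\leq C\tau^2+C(r/\rho)^\beta$. Since $\tau$ is arbitrary, (2) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}]
Let $o\in D$. If $m(\{o\})>0$, then $o$ is isolated by (H1), and there is nothing to prove. Otherwise $\Gamma(u)(\{o\})=0$. Indeed, the jump part of $\Gamma(u)$ is absolutely continuous by \eqref{tail}. The strongly local part has no atoms, because the image of $\Gamma^c(f)$ under $f$ is absolutely continuous for scalar $f\in\cF_b$ \cite[Theorem 4.3.8]{CF}.

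If $d(o,x)+r\leq R_0\leq1$, then $\Theta_u(x,r)\leq c^{-1}\Gamma(u)(B(o,R_0))$. This is at most $\ep_0$ for small $R_0$, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{partial}]
Let $\Sigma$ be the set of points of $D$ near which $u$ is not $\gamma$-H\"older continuous, and put $\ep_1=\ep_0/(LA^2)$. Suppose that $B(x,3\rho)\subset D$ and $\Theta_u(x,2\rho)\leq\ep_1$. For $d(x,y)+r\leq\rho$ we then have $\Theta_u(y,r)\leq L\Theta_u(y,\rho)\leq\ep_0$, so $x\notin\Sigma$.

Let $S\subset\Sigma$ be compact. By the above, $\Theta_u(x,\rho)>\ep_1$ for all $x\in S$ and all small $\rho$. For a maximal $2\rho$-separated set $\{x_i\}\subset S$ it follows that
\[
m(S_\rho)\leq C\sum_iV(x_i,\rho)\leq C\ep_1^{-1}\rho^\beta\,\Gamma(u)(S_\rho).
\]
Let $\chi_\rho$ be the maximum of the cut-off functions of the balls $B(x_i,2\rho)$. It equals $1$ on $S_\rho$. As $\rho\to0$, $\cE(\chi_\rho)$ stays bounded and $\|\chi_\rho\|_2\to0$. Suitable convex combinations therefore tend to $0$ in $\cF$, and $S$ has zero capacity. Consequently $\Gamma(u)(S_\rho)\to\Gamma(u)(S)=0$. Finally, $\Sigma$ is a countable union of compact sets.
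\end{proof}

\section{Examples}\label{ex}

We list three classes of forms for which (H1)--(H4) are known. If $E$ is compact, it is enough to check (H2) and (H3) for $t\leq1$. For larger $t$ they follow from the boundedness of $p_{1/2}$ and the spectral gap given by (H4).

\subsection{Diffusions}
Let $\cE$ be strongly local and satisfy the parabolic Harnack inequality with scaling $t=r^\beta$. Then $m$ is doubling, the Poincar\'e inequality holds, the heat kernel has a Gaussian or sub-Gaussian upper bound, and bounded caloric functions are H\"older continuous \cite{Stu,BBK}. So (H1)--(H4) hold. With $\beta=2$ this covers manifolds of non-negative Ricci curvature and sub-Laplacians on Carnot groups. With $\beta>2$ it covers Brownian motion on generalized Sierpi\'nski carpets \cite{BB}.

It also covers $\operatorname{div}(a\nabla)$ on $\R^n$, where $a$ is symmetric, measurable and uniformly elliptic. In this case Corollary \ref{partial} gives $\mathcal H^{n-2}(\Sigma)=0$. This removes the VMO assumption from the partial regularity theorem of \cite{IW}.

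\subsection{Stable-like processes}
Let $E$ be $\R^n$, with $\delta=n$, or a compact Ahlfors $\delta$-regular subset of $\R^n$. Let $0<\beta<2$, and let $J(x,y)\asymp|x-y|^{-\delta-\beta}$ be symmetric and measurable. Chen and Kumagai \cite{CK03} show that the pure jump form with domain $\{f\in L^2:\cE(f)<\infty\}$ is regular and conservative, and that (H2) and (H3) hold for $t\leq1$. On $\R^n$ they extend to all $t$ by scaling. The lower bound on $J$ gives (H4).

Theorem \ref{critical} applies when $\beta\geq\delta$. For $E=\R$ and $\beta=1$, it extends the H\"older continuity theorem of Da Lio and Rivi\`ere \cite{DR} to measurable kernels. It also applies on the Sierpi\'nski gasket with $\beta=\log3/\log2$.

\subsection{Diffusions with jumps}
On $\R^n$, add to a uniformly elliptic form a jump part with kernel comparable to $|x-y|^{-n-\sigma}$, where $0<\sigma<2$. The heat kernel and H\"older estimates of \cite{CK10,CKW} give (H1)--(H4) with $\beta=2$ for the metric
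\[
d(x,y)=\min\{|x-y|,\,|x-y|^{\sigma/2}\}.
\]
For $n=2$, every $\cE$-harmonic map into every compact target is therefore locally H\"older continuous.

\section{A discontinuous harmonic map of vanishing mean oscillation}\label{counter}

In this section we prove Theorem \ref{vmo}. Constants may depend on the curve and on $\beta$. Let $\sigma\colon\R\to M$ be a periodic parametrization by arc length, let $\kappa=|\sigma''|$, and put
\[
q=(\kappa^2)'/24,\qquad Q(s,t)=\sigma'(s)\cdot(\sigma(t)-\sigma(s)).
\]
The periodic function $q$ has mean zero and does not vanish identically. We have $\sigma'\cdot\sigma''=0$, $\sigma'\cdot\sigma'''=-\kappa^2$ and $\sigma'\cdot\sigma''''=-\frac32(\kappa^2)'$. Taylor's formula therefore gives, uniformly in $s,t\in\R$,
\begin{equation}\label{taylor}
Q(s,t)=t-s+O(|t-s|^3),\qquad Q(s,t)+Q(t,s)=q(s)(t-s)^4+O(|t-s|^5).
\end{equation}
The quartic term means that a chord meets the curve at different angles at its two ends. We shall vary the lengths of the chords in phase with $q$, so that this defect accumulates.

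\begin{lem}\label{chain}
Let $1<b<2$. There are $\theta_j\uparrow\infty$, numbers $\mu_j>0$ and $\mu_{il}=\mu_{li}>0$, with indices $i,j,l\geq0$ and $i\neq l$, and an integer $j_0\geq1$ such that the following hold with $v_j=\theta_{j+1}-\theta_j$.
\begin{enumerate}
\item[(i)] $v_j\to0$, and $|\theta_l-\theta_j|\leq C(l-j)^2v_j$.
\item[(ii)] $\mu_0=1$, $2\mu_j>b\mu_{j-1}$, and $\mu_{il}\asymp2^{i-l}\mu_i$ for $i<l$.
\item[(iii)] $\mu_j\to0$, and $\sum_j\mu_jv_j^2<\infty$.
\item[(iv)] $\sum_{l\neq j}\mu_{jl}\,Q(\theta_j,\theta_l)=0$ for $j\geq j_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
v(\theta)=\theta^{-1/4}\Big(1+\frac{q(\theta)}{2\|q\|_\infty}\Big)^{1/2},\qquad\theta_{j+1}=\theta_j+v(\theta_j),
\]
where $\theta_0$ is large and will be fixed below. Then $v\asymp\theta^{-1/4}$, $|v'|\leq Cv$ and $\theta_j\to\infty$. For $\ell=|i-j|\geq1$ we have $\theta_j\leq(1+\ell)\theta_i$. Hence $v_i\leq C\ell v_j$, which proves (i). Since $|v_{i+1}-v_i|\leq Cv_i^2$, we also have $|v_i-v_j|\leq C\ell^3v_j^2$. So \eqref{taylor} gives
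\begin{equation}\label{Qj}
\begin{split}
Q(\theta_j,\theta_i)&=(i-j)v_j+O(\ell^6v_j^2),\\
Q(\theta_j,\theta_i)+Q(\theta_i,\theta_j)&=q(\theta_j)\ell^4v_j^4+O(\ell^{10}v_j^5).
\end{split}
\end{equation}

Let $a_1=1$ and $a_\ell=\eta2^{-\ell}$ for $\ell\geq2$, where $0<\eta\leq1$. Put $S_p=\sum_\ell\ell^pa_\ell$. Choose $j_0\geq1$ such that $\sum_{\ell\geq j}\ell^42^{-\ell}\leq v_j$ for $j\geq j_0$. We set $\mu_{il}=\mu_ia_{l-i}$ for $i<l$, and $\mu_j=1$ for $j<j_0$. Then (iv) is the recursion
\begin{equation}\label{rec}
\mu_j\sum_{\ell\geq1}a_\ell\,Q(\theta_j,\theta_{j+\ell})=-\sum_{\ell=1}^ja_\ell\,\mu_{j-\ell}\,Q(\theta_j,\theta_{j-\ell}).
\end{equation}
The sum on the left is $v_j(S_1+O(v_j))>0$, so this defines $\mu_j$ for $j\geq j_0$.

We claim that, for a suitable constant $L$ and suitable $\eta$ and $\theta_0$,
\begin{equation}\label{slow}
\mu_j>0,\qquad|\log(\mu_j/\mu_{j-1})|\leq Lv_j\leq1/10\qquad(j\geq1).
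\end{equation}
Suppose that this holds for all indices below $j$, where $j\geq j_0$. For $2\leq\ell\leq j$ we then have
\[
\mu_{j-\ell}/\mu_{j-1}\leq e^{\ell/10},\qquad|\mu_{j-\ell}/\mu_{j-1}-1|\leq CL\ell^2e^{\ell/10}v_j.
\]
By \eqref{Qj}, the right-hand side of \eqref{rec} equals $\mu_{j-1}v_j\,(S_1+O((1+\eta L)v_j))$. Thus
\[
|\mu_j/\mu_{j-1}-1|\leq C_0(1+\eta L)v_j,
\]
where $C_0\geq1$ does not depend on $L$, $\eta$ or the large number $\theta_0$. Take $L=4C_0$ and $\eta=1/L$. Then take $\theta_0$ so large that $Lv_j\leq1/10$ and $2e^{-Lv_j}>b$ for all $j$. This closes the induction and proves (ii).

To prove (iii), consider the flux
\[
\Phi_j=\sum_{i\leq j<l}\mu_{il}\,Q(\theta_i,\theta_l).
\]
There are $\min\{\ell,j+1\}$ pairs in this sum with $l-i=\ell$. By \eqref{Qj} and \eqref{slow}, $\Phi_j=\mu_jv_j(S_2+O(v_j))$ for $j\geq j_0$. By (iv),
\[
\Phi_j-\Phi_{j-1}=-\sum_{i<j}\mu_{ij}\big(Q(\theta_j,\theta_i)+Q(\theta_i,\theta_j)\big)=-\mu_jv_j^4\big(S_4\,q(\theta_j)+O(v_j)\big).
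\]
For large $j$ it follows that
\[
\log\frac{\Phi_j}{\Phi_{j-1}}=-\frac{S_4}{S_2}\,q(\theta_j)v_j^3+O(v_j^4)=-\frac{S_4}{S_2}\int_{\theta_j}^{\theta_{j+1}}\big(qv^2+O(v^3)\big)\,d\theta.
\]
The periodic function $q+q^2/(2\|q\|_\infty)$ has positive mean. Hence $\int_{\theta_0}^sqv^2\,d\theta=c\sqrt s+O(1)$ with $c>0$, while $\int_{\theta_0}^sv^3\,d\theta=O(s^{1/4})$. We conclude that $\mu_jv_j\leq C\exp(-c'\sqrt{\theta_j})$ for some $c'>0$. This implies (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{vmo}]
Identify $E$ with $\{0,1\}^{\mathbb N}$, so that $m$ is the uniform product measure. Let $n(x,y)\geq1$ be the first position at which $x$ and $y$ differ. Put $b=3^\beta\in(1,2)$. Then
\[
J_0(x,y):=(2b)^{n(x,y)}\asymp|x-y|^{-\delta-\beta}.
\]
Take the sequences of Lemma \ref{chain}. By (ii), the integers $n_j=1+\lceil\log_b(2^j\mu_j)\rceil$ are strictly increasing, $n_0=1$, and $b^{n_j}\asymp2^j\mu_j$. Define
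\[
E_j=\{x:x_{n_0}=\dots=x_{n_{j-1}}=0\},\qquad A_j=E_j\setminus E_{j+1},\qquad D=E_{j_0},
\]
with $E_0=E$. These sets are open and closed, and $m(A_j)=2^{-j-1}$. Let $u=\sigma(\theta_j)$ on $A_j$. On the null set $\bigcap_jE_j$, give $u$ any value in $M$.

Let $i\neq l$, $h=\min\{i,l\}$ and $x\in A_i$. For $y\in A_l$, the position $n(x,y)$ is at most $n_h$ and is none of $n_0,\dots,n_{h-1}$. For each such position $n$,
\[
m\{y\in A_l:n(x,y)=n\}=2^{-n}\,2^{-\#\{j\leq l\,:\,n_j>n\}}.
\]
So $\int_{A_l}J_0(x,y)\,m(dy)$ does not depend on $x\in A_i$. If $l<i$, it lies between $b^{n_l}$ and $b^{n_l+1}/(b-1)$. By symmetry and (ii), $\iint_{A_i\times A_l}J_0\asymp\mu_{il}$ for all $i\neq l$.

On each block $A_i\times A_l$ with $i\neq l$, multiply $J_0$ by the constant which makes its integral equal to $\mu_{il}$. Leave $J_0$ unchanged elsewhere. The resulting kernel $J$ is symmetric and comparable to $J_0$, so (H1)--(H4) hold by Section \ref{ex}. Moreover,
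\begin{equation}\label{rows}
\int_{A_l}J(x,y)\,m(dy)=\frac{\mu_{il}}{m(A_i)}\qquad(x\in A_i,\ l\neq i).
\end{equation}
By (i)--(iii),
\[
\cE(u)=\sum_{i<l}\mu_{il}\,|\sigma(\theta_i)-\sigma(\theta_l)|^2\leq C\sum_i\mu_iv_i^2<\infty.
\]

Let $\psi\in\cF_b$ be tangent along $u$ and vanish outside $D$. For $j\geq j_0$, \eqref{rows} and (iv) give
\[
\cE(u,\one_{A_j}\psi)=-\Big(\fint_{A_j}\psi\cdot\sigma'(\theta_j)\,dm\Big)\sum_{l\neq j}\mu_{jl}\,Q(\theta_j,\theta_l)=0.
\]
Hence $\cE(u,\psi)=\cE(u,\one_{E_j}\psi)$ for all $j\geq j_0$. Now $\cE(\one_{E_j})=\sum_{i<j\leq l}\mu_{il}\to0$ by (ii) and (iii). Therefore
\[
\cE(\one_{E_j}\psi)\leq2\Gamma(\psi)(E_j)+2\|\psi\|_\infty^2\,\cE(\one_{E_j})\to0.
\]
So $\cE(u,\psi)=0$, which proves (1).

Let $I$ be a cylinder obtained by fixing the first $n$ digits, and let $j=\#\{h:n_h\leq n\}$. Either $u$ is constant on $I$, or $I\subset E_j$. In the second case $A_{j+\ell}$ occupies the fraction $2^{-\ell-1}$ of $I$, and (i) gives
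\[
\fint_I|u-\sigma(\theta_j)|\,dm\leq Cv_j.
\]
This tends to $0$ as $n\to\infty$. Every ball of radius $r\in[3^{-n-1},3^{-n})$ lies in such a cylinder and has comparable measure. This proves (2).

Finally, let $o\in\bigcap_jE_j$. Every neighborhood of $o$ meets $A_j$ in a set of positive measure for all large $j$. Since $\theta_j\to\infty$ and $v_j\to0$, the corresponding values $\sigma(\theta_j)$ are dense in $M$. This proves (3).
\end{proof}

\end{document}
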